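\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\QP}{\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\mathrm{polylog}(n)})}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\title{Approximating Temporal Labelings Below Twice the Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Minimum Aged Labeling} (MAL), the edges of an undirected $n$-vertex graph of diameter $D$ must receive as few time-labels from $\{1,\dots,a\}$ as possible, so that every vertex reaches every other along increasing labels. Carnevale, D'Angelo and Olsen gave approximation ratios $O(\sqrt{n\log n})$ for $a\geq 3D/2$ and $O(\sqrt[3]{Dn\log^2 n})$ for $a\geq 5D/3$. They proved hardness for $a=D$ and asked whether it persists for $a>D$.

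For every fixed $\epsilon>0$ and $a\geq(1+\epsilon)D$, we obtain the ratio $n^{1/D^{\Omega(1)}}\log^{O(1)}n$. It is polylogarithmic as soon as $D$ exceeds a suitable power of $\log n$. We also show that a ratio $o(\log n)$ is impossible unless $\mathrm{P}=\mathrm{NP}$, even when $a\geq(2-\epsilon)D$ and $D=n^{\Omega(1)}$. The best ratio at large diameter is therefore $\log^{\Theta(1)}n$. If NP has no quasi-polynomial algorithms, then a polylogarithmic lower bound on $D$ is necessary, and the order $\log(1/\epsilon)$ of our exponent cannot be reduced uniformly in $\epsilon$.

Finally, we prove that MAL is Label-Cover-hard to approximate for all fixed $D\leq a<2D$ with $a\geq3$. This range is the largest possible.
\end{abstract}

\section{Introduction}
Consider a delivery company that schedules vehicles on the roads between its depots. Each depot has parcels for all the others, parcels may change vehicle at any depot, and everything must arrive by a common deadline. The deadline can have a large effect on the cost. If $n$ depots lie on a ring, the earliest feasible deadline requires $\Theta(n^2)$ trips~\cite{KMMS}, while a deadline that is one percent later can be met with $O(n)$ trips~\cite{Hovav}. This suggests the following question: \emph{In an arbitrary network, how much easier does scheduling become when the deadline has some slack?}

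A schedule is modeled by a \emph{temporal graph}, in which each edge carries the times at which it can be crossed. The \emph{Minimum Aged Labeling} (MAL) problem~\cite{MMS,KMMS} asks for the fewest labels, none larger than the \emph{age} $a$, that make a graph $G$ temporally connected. Let $D_G$ and $R_G$ be the diameter and the radius of $G$. There is no solution for $a<D_G$, and for $a\geq2R_G$ a shortest path tree gives a solution within two labels of the optimum.

The range in between was studied by Carnevale, D'Angelo and Olsen~\cite{CDO}. Their main algorithmic theorem gives the ratio $O(\sqrt{n\log n})$ for $a\geq\lceil 3D_G/2\rceil$ and the ratio $O(\sqrt[3]{D_Gn\log^2n})$ for $a\geq\lceil5D_G/3\rceil$. They also proved hardness within $2^{\log^{1-\delta}n}$ for fixed $a=D_G\geq3$. They left open whether such a bound holds for $D_G<a<2R_G$, and even whether MAL is NP-hard there.

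\paragraph*{Our results.}
Table~\ref{tab} collects our bounds. All algorithms and reductions are deterministic.

\noindent\emph{Approximation algorithms.}
Let $a\geq(1+\epsilon)D_G$ with $\epsilon\in(0,1]$. For some $\gamma=\Theta(\log(2/\epsilon))$, we approximate MAL within
\[
O\big(n^{2/D_G^{1/\gamma}}\log^{\gamma}n\big)
\]
(Corollary~\ref{cor:alg}). Thus the thresholds $3/2$ and $5/3$ are replaced by any constant above $1$. For fixed $\epsilon$, the ratio is $n^{o(1)}$ whenever $D_G\to\infty$, and it is polylogarithmic when $D_G\geq\log^\gamma n$. It is below $n^{1/3}$, and hence improves on~\cite{CDO}, once $D_G$ exceeds a large constant depending on $\epsilon$. For smaller diameters we do not improve the known algorithms.

\noindent\emph{Hardness of approximation.}
We prove three lower bounds.

(1) For all fixed $D_G\leq a<2D_G$ with $a\geq3$, MAL is hard to approximate within $2^{\log^{1-\delta}n}$ (Theorem~\ref{thm:fixed}). This answers the question of~\cite{CDO}. No further fixed pair can be included: the case $D_G=a=1$ is trivial, the case $D_G=a=2$ has an $O(\log n)$-approximation~\cite{CDO}, and $a\geq2D_G$ allows additive error two. Polylogarithmic ratios remain impossible at diameter $\Theta(\log^{1/4}n)$.

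(2) For every fixed $c<2$, MAL is NP-hard to approximate within $\Omega(\log n)$, even if $a\geq cD_G$ and $D_G=n^{\Omega(1)}$ (Theorem~\ref{thm:log}). So for large diameter the best ratio is $\log^{\Theta(1)}n$ throughout $1<c<2$.

(3) For large diameter and $\epsilon=(\log\log n)^{-\Theta(1)}$, MAL is hard to approximate within $(\log n)^{\Omega(\log(1/\epsilon))}$ (Theorem~\ref{thm:eps}). In this regime our algorithm is optimal up to the constant in the exponent.

\begin{table}[t]
\caption{Approximability of MAL. Here $D=D_G$, and $c\in(1,2)$ is fixed. Bounds marked $*$ hold unless $\QP$. The unmarked lower bound holds unless $\mathrm P=\mathrm{NP}$.}\label{tab}
\centering\small\medskip
\begin{tabular}{|c|c|c|c|}\hline
Age & Diameter & Our ratio & Our hardness\\\hline
$cD\leq a<2D$ & fixed & $n^{1/D^{\Omega(1)}}\log^{O(1)}n$ & $2^{\log^{1-\delta}n}$ $(*)$\\\hline
$a\geq cD$ & $D\geq\log^\gamma n$ & $\log^{O(1)}n$ & $\Omega(\log n)$\\\hline
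$a\geq(1+\epsilon)D$, $\epsilon=(\log\log n)^{-\Theta(1)}$ & $D\geq\log^\gamma n$ & $(\log n)^{O(\log(1/\epsilon))}$ & $(\log n)^{\Omega(\log(1/\epsilon))}$ $(*)$\\\hline
\end{tabular}
\end{table}

\paragraph*{Related Work.}
Labelings of bounded age go back to Mertzios, Michail and Spirakis~\cite{MMS}, and Klobas et al.~\cite{KMMS} proved NP-hardness in undirected graphs for $a=D_G$. Besides~\cite{CDO}, the closest work is that of Hovav~\cite{Hovav}. For $a=(1+\epsilon)D_G$, it uses nets to obtain the ratio $(1/\epsilon)^{O(d)}$ in graphs of doubling dimension $d$, also with edge weights. In general $d$ can be of order $\log n$, and Theorem~\ref{thm:log} shows that a constant ratio does not extend to all graphs.

Several of our tools come from the study of spanners. The algorithm uses the hierarchy of the Thorup--Zwick emulator~\cite{TZ}, whose behavior with respect to the number of hops was analyzed in~\cite{EN,HP}. Our routing argument refines the segment argument of Elkin and Peleg~\cite{EP}. Replicating the vertices that select values in a Label Cover instance is an idea of Kortsarz~\cite{Kortsarz}, also used in~\cite{CDO}. The recursion in Section~\ref{sec:eps} follows Abboud, Bodwin and Pettie~\cite{ABP}; we add a mechanism that forces edges to be used at many different times. Products of matrix norms are a classical way to prove lower bounds for gossiping~\cite{EM}.

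\section{Preliminaries}
We write $[k]=\{1,\dots,k\}$ and $[k]_0=[k]\cup\{0\}$, and $\log$ has base two. Input graphs are connected, undirected and unweighted, and $d_G$ denotes distance. A \emph{labeling} $\lambda$ gives each edge a set of positive integers. Its size is $|\lambda|=\sum_e|\lambda(e)|$, and its \emph{lifetime} is its largest label. A \emph{temporal walk} is a walk with a choice of one label on each step, such that the chosen labels strictly increase. It can be shortened to a temporal path with the same ends. The pair $(G,\lambda)$ is \emph{temporally connected} if each vertex has a temporal path to every other.

\begin{definition}
On input $(G,a)$, MAL asks for a labeling of minimum size and lifetime at most $a$ that makes $G$ temporally connected. We denote this size by $\OPT$.
\end{definition}

We use three known facts~\cite{KMMS,CDO}. We always have $\OPT\geq2n-4$. For $a\geq D_G$, a solution with at most $n(n-1)$ labels can be found in polynomial time. For $a\geq2R_G$, the same holds with $2n-2$ labels.

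\section{Hardness of Approximation}
We begin with the three statements. By the last fact above, each of them also holds under the additional restriction $a<2R_G$.

\begin{theorem}\label{thm:fixed}
Fix integers $a\geq3$ and $D$ with $D\leq a<2D$, and consider MAL with age $a$ on graphs of diameter $D$.
\begin{enumerate}[i)]
\item For every constant $c>0$, it is NP-hard to approximate within $\log^cn$.
\item For every $\delta\in(0,1)$, it has no polynomial-time $2^{\log^{1-\delta}n}$-approximation unless $\QP$.
\end{enumerate}
Under the assumption of (ii), there is also no polynomial-time $2^{\log^{1/3}n}$-approximation for instances with $D_G=\Theta(\log^{1/4}n)$ and $a=2D_G-1$.
\end{theorem}

\begin{theorem}\label{thm:log}
For every $c\in(1,2)$ there is $c'>0$ such that MAL is NP-hard to approximate within $c'\log n$ on instances with $a\geq cD_G$ and $D_G\geq n^{c'}$.
\end{theorem}

\begin{theorem}\label{thm:eps}
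There is $c>0$ such that, unless $\QP$, MAL has no polynomial-time $(\log n)^{c\log(1/\epsilon)}$-approximation on instances with $a=(1+\epsilon)D_G$, $\epsilon=(\log\log n)^{-\Theta(1)}$ and $D_G\geq2^{(\log n)^{\Omega(1)}}$.
\end{theorem}

We reduce from \emph{Label Cover}. An instance $\Phi$ consists of variables with finite sets of values, and a multiset $\mathcal E$ of constraints, each on two distinct variables. Every variable $g$ occurs in $\deg(g)\geq1$ constraints. The largest fraction of constraints satisfied by an assignment is $\val(\Phi)$. A \emph{literal} is a pair $(g,\sigma)$ of a variable and one of its values. The size $N$ of $\Phi$ bounds both $|\mathcal E|$ and the number of literals. We always assume that $N$ is sufficiently large.

\begin{theorem}[\cite{DS} for (i); \cite{ALMSS,Raz} for (ii)]\label{thm:lc}
Consider the problem of distinguishing $\val(\Phi)=1$ from $\val(\Phi)\leq\rho$.
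\begin{enumerate}[i)]
\item For $\rho=\log^{-c}N$, with any constant $c>0$, it is NP-hard.
\item For $\rho=2^{-\log^{1-\delta}N}$, with any constant $\delta\in(0,1)$, it has no quasi-polynomial algorithm unless $\QP$.
\end{enumerate}
\end{theorem}

\subsection{A common reduction}
When $a>D_G$, every pair of vertices has a route with time to spare, and such routes may bypass the part of the graph that encodes $\Phi$. Our plan is to supply these routes through a graph in which using them for most pairs takes too many labels.

Let $X$ be a connected graph, possibly with loops, and let $O\subseteq V(X)$ be a set of \emph{roots}. Put $\dep(x)=d_X(x,O)$. Let $H\geq1$ be the maximum depth and let $U$ be the set of vertices of depth $H$, called \emph{leaves}. Suppose that each leaf has a unique shortest path to $O$, and that the union $F$ of these paths contains $O$. Edges outside $F$ are \emph{cross edges}.

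\begin{definition}
For $s\in\{1,2\}$, we call $(X,O,s)$ a \emph{scaffold} of age $a=2H+s$. Its \emph{width} is the least $D\geq H+s$ such that any two vertices $x,y$, possibly equal, satisfy one of the following conditions.
\begin{enumerate}
\item Some walk of length at most $D$ from $x$ to $y$ contains a cross edge.
\item $\dep(x)+\dep(y)+s+1\leq D$.
\end{enumerate}
The scaffold is \emph{$(Y,\eta)$-expensive} if every labeling of $X$ of lifetime at most $a$, in which at least $(1-\eta)|U|$ leaves all temporally reach one another, has size at least $Y$.
\end{definition}

\begin{lemma}\label{lem:red}
Consider a $(Y,\eta)$-expensive scaffold of age $a$, an integer $D$ between its width and $a$, and an instance $\Phi$ of size $N$. Let
\[
Z=|V(X)|+aN^4\big(|V(F)|+(2-s)|O|^2\big).
\]
In time polynomial in $Z$ we can construct a graph $G$ with $\Theta(Z)$ vertices and $D_G=D$, such that the instance $(G,a)$ has the following properties.
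\begin{enumerate}[i)]
\item If $\val(\Phi)=1$, then $\OPT=O(Z)$.
\item If $\val(\Phi)\leq\rho$, then $\OPT\geq\min\{Y,\eta Z/(3\sqrt\rho)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Construction.} Let $t=\lceil Z/(|U||\mathcal E|)\rceil$. A leaf $u$ has a copy $(u,g,i)$ for each variable $g$ and each $i\in[t\deg(g)]$. These $\Theta(Z)$ copies are the \emph{terminals}. Any other vertex $x$ of $F$ has a copy $(x,\alpha)$ for each literal $\alpha$. A vertex outside $F$ has one copy.

The edges of $X$ are \emph{lifted} as follows. If $x$ is the parent of a leaf $u$ in $F$, we join $(u,g,i)$ to $(x,(g,\sigma))$ for all values $\sigma$. For any other edge $\{x,y\}$ of $F$, we join $(x,\alpha)$ to $(y,\alpha)$ for all $\alpha$. For a cross edge $\{x,y\}$, we join every copy of $x$ to every different copy of $y$.

Two literals are \emph{compatible} if they are equal, or if they have different variables and satisfy all constraints on those two variables. We now add the \emph{core} edges.
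\begin{itemize}
\item If $s=1$, join any two root copies with compatible literals. Add a vertex $z$ adjacent to all root copies.
\item If $s=2$, add a vertex for each compatible pair $\{\alpha,\alpha'\}$, including the pairs with $\alpha=\alpha'$. Join it to all root copies with literal $\alpha$ or $\alpha'$. These vertices and one further vertex $z$ form a clique.
\end{itemize}
In both cases, the core also includes a pendant path of length $D-H-s$ attached to $z$.

\emph{Diameter.} A walk of $X$ can be lifted starting at any copy of its first vertex. If it contains a cross edge, we can lift it from both ends towards that edge. It then connects any two prescribed copies of its ends. Also, each copy of $x$ is within $\dep(x)$ of a root copy, and any two root copies are within $s+1$. By the definition of width, all copies are within $D$ of each other. The vertex $z$ and the other clique vertices are within $s$ of all root copies, and $z$ is at distance exactly $H+s$ from the terminals. The far end of the pendant path therefore has eccentricity exactly $D$, and $D_G=D$.

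\emph{i)} Fix a satisfying assignment, and call its literals and the copies carrying them \emph{true}. Terminals and copies of vertices outside $F$ are \emph{outer}, and all other vertices are \emph{inner}. Give all labels in $[a]$ to the core edges and to the lifts of edges of $F$ between inner vertices. This costs $O(Z)$. Along these edges, true root copies are within $s$ of each other, each inner vertex is within $H+s$ of every root copy, and any two inner vertices are within $a$.

Each outer vertex of depth $j$ has a neighbor of depth $j-1$ that is outer or true. Give the edge to one such neighbor the labels $H-j+1$ and $H+s+j$. This also costs $O(Z)$. Now each outer vertex reaches a true root copy by time $H$, and is reached from that copy using labels above $H+s$. The three distance bounds above give temporal connectivity.

\emph{ii)} Let $\lambda$ be feasible. Project it to a labeling $\lambda_X$ by giving each edge of $X$ all labels of its lifts, so that $|\lambda_X|\leq|\lambda|$. The \emph{list} of a terminal $(u,g,i)$ is the set of values $\sigma$ for which its edge to $(x,(g,\sigma))$ has a label, where $x$ is the parent of $u$. For each $u$ and $g$, select a terminal $(u,g,i)$ with a smallest list, and call this list $\mathcal L(u,g)$. Put $\beta=1/(3\sqrt\rho)$, and call $u$ \emph{light} if $\sum_g\deg(g)|\mathcal L(u,g)|\leq\beta|\mathcal E|$.

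We claim that light leaves reach one another in $(X,\lambda_X)$. Suppose that $u$ and $v$ are light and $u$ does not reach $v$. For a constraint on $g,g'$, consider a temporal path from the selected terminal of $(u,g)$ to that of $(v,g')$. It cannot consist of lifted edges only. It has at least $H$ edges before its first non-lifted edge, at least $H$ after its last one, and at least $s$ in the remaining part. Since $a=2H+s$, all three bounds are equalities. The first and last parts thus project to paths of $F$, and each keeps one literal. The middle part shows that these two literals are compatible.

Hence the lists $\mathcal L(g)=\mathcal L(u,g)\cup\mathcal L(v,g)$ contain a satisfying pair for every constraint. The average of $|\mathcal L(g)|+|\mathcal L(g')|$ over the constraints is at most $2\beta$. So at least half of them have $|\mathcal L(g)||\mathcal L(g')|\leq4\beta^2$. Choosing random values from the lists gives $\val(\Phi)\geq1/(8\beta^2)>\rho$, which proves the claim.

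If at least $(1-\eta)|U|$ leaves are light, then $|\lambda|\geq Y$. Otherwise the lists account for at least $\eta|U|\,t\beta|\mathcal E|\geq\eta\beta Z$ labels.
\end{proof}

\subsection{Scaffolds from expanders}
An \emph{$(n,d,\zeta)$-expander} is a $d$-regular multigraph $R$ on $n$ vertices, loops allowed, whose adjacency matrix satisfies $\|\mathbf A-\frac dn\mathbf J\|\leq\zeta$. Here $\mathbf J$ is the all-ones matrix and $\|\cdot\|$ is the operator norm. The \emph{norm} of a graph is that of its adjacency matrix. A rooted forest with at most $d$ children per vertex has norm at most $2\sqrt d$. We write $R^t(S)$ for the set of ends of walks of length $t$ starting in $S$. We need the following standard estimates.

\begin{lemma}\label{lem:tools}
Let $R$ be an $(n,d,\zeta)$-expander.
\begin{enumerate}[i)]
\item For nonempty $S$, we have $|R^t(S)|\geq\frac12\min\{n,|S|(d/\zeta)^{2t}\}$.
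\item A simple subgraph of $R$ with $m$ edges has norm at most $(1+\log d)(\zeta+2\sqrt{dm/n})$.
\item Given pairs $(S_i,T_i)$ of subsets of $V(R)$, we can find in polynomial time a permutation $\pi$ of $V(R)$ such that $\pi(S_i)\cap T_i=\emptyset$ for at most $\sum_i\exp(-|S_i||T_i|/n)$ indices.
\item In any temporal graph of lifetime at most $a$, let $\mathbf A_t$ be the adjacency matrix of the non-loop edges with label $t$. If the vertices of $S$ all reach one another, then $\prod_{t=1}^a(1+\|\mathbf A_t\|)\geq|S|$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{i)} The vector $\mathbf A^t1_S$ has sum $d^t|S|$ and squared norm at most $d^{2t}|S|^2/n+\zeta^{2t}|S|$. Apply Cauchy--Schwarz on its support.

\emph{ii)} Let $V_i$ contain the vertices of degree in $[2^i,2^{i+1})$ in the subgraph, so $|V_i|\leq2m/2^i$. Put $x=2^{(i+j)/2}$. By its row and column sums, the block $V_i\times V_j$ has norm at most $2x$. It is entrywise dominated by the same block of $\mathbf A$, so its norm is also at most $\zeta+2dm/(nx)$. The smaller bound is at most $\zeta+2\sqrt{dm/n}$, and there are at most $1+\log d$ classes.

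\emph{iii)} A random permutation fails for index $i$ with probability at most $(1-|T_i|/n)^{|S_i|}$. The conditional probabilities are hypergeometric, so the method of conditional expectations applies.

\emph{iv)} All entries of $\prod_t(\mathbf I+\mathbf A_t)$ in $S\times S$ are at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $k=\lfloor a/2\rfloor+1$ and $s=2k-a$. The construction works whenever $k\leq\sqrt{\log N}$. Choose a prime $p\in[N^{24k},2N^{24k}]$. The forest $F$ consists of the words over $\mathbb F_p$ of lengths $s,\dots,k$, where deleting the last symbol of a word gives its parent. The roots have length $s$, the leaves are $U=\mathbb F_p^k$, and $H=k-s\geq1$. A word $x$ of length $k-j$ has \emph{height} $j$, and the set $U_x$ of leaves below it has size $p^j$.

Let $R_0$ be the Cayley multigraph on $U$ with generators $\pm(z,z^2,\dots,z^k)$ for $z\in\mathbb F_p$. Weil's bound~\cite{Weil} states that $|\sum_z e^{2\pi if(z)/p}|\leq(k-1)\sqrt p$ when $1\leq\deg f\leq k<p$. Thus $R_0$ is a $(p^k,2p,2k\sqrt p)$-expander.

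Consider words $x,y$ of heights $j,j'$ with $t=k-j-j'\geq1$. Lemma~\ref{lem:tools}(i) gives $|R_0^t(U_x)||U_y|/p^k\geq1/(2k^{2k})$. Apply Lemma~\ref{lem:tools}(iii) repeatedly to the pairs that have failed so far. We obtain $q\leq k^{O(k)}\log p$ permutations, among which we include the identity, such that each pair $x,y$ has $\pi(R_0^t(U_x))\cap U_y\neq\emptyset$ for one of them. Let $R$ have adjacency matrix $\sum_\pi(\mathbf A_{R_0}\mathbf P_\pi+\mathbf P_\pi^{\mathsf T}\mathbf A_{R_0})$, where $\mathbf P_\pi$ is the permutation matrix. This is a $(p^k,4qp,4qk\sqrt p)$-expander. Let $X=F\cup R$, with parallel edges merged.

Cross edges join only leaves, so $X$ is a scaffold of age $a$. Its width is $k=H+s$. Indeed, if $j+j'<k$, we descend from $x$, take $t$ cross edges, and ascend to $y$. Otherwise $\dep(x)+\dep(y)+s+1\leq a+1-k\leq k$.

Let $\beta=p^{1/(4k)}\geq N^6$, and consider a labeling of $X$ with at most $\beta p^k$ labels. Lemma~\ref{lem:tools}(ii) gives $1+\|\mathbf A_t\|\leq k^{O(k)}\sqrt{\beta p}\log^2p$ for every $t$. As $a\leq2k-1$,
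\[
\prod_{t=1}^a(1+\|\mathbf A_t\|)\leq k^{O(k^2)}(\log p)^{4k}\beta^kp^{k-1/2}=p^{k-1/4+o(1)}<|U|/2 .
\]
By Lemma~\ref{lem:tools}(iv), the scaffold is $(N^6p^k,1/2)$-expensive.

We apply Lemma~\ref{lem:red}, noting that $k\leq D\leq a$ and $Z=\Theta(kN^4p^k)$. The graph has $n=N^{\Theta(k^2)}$ vertices, and the two cases differ by a factor $\Omega(\min\{N,\rho^{-1/2}\})$. For fixed $k$, parts (i) and (ii) follow from Theorem~\ref{thm:lc}. For the last assertion take $D=k=\lfloor\sqrt{\log N}\rfloor$, $a=2k-1$ and $\rho=2^{-\log^{0.9}N}$. Then $\log n=\Theta(\log^2N)$, and the gap is $2^{\Omega(\log^{0.45}n)}$.
\end{proof}

To reach large diameters we subdivide edges. Every edge then contributes to $n$, so dense expanders no longer help. We use an expander of constant degree, whose edges need $\Omega(\log n)$ labels on average.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Fix an integer $b\geq16$ with $2(b-1)/(b+14)\geq c$, and an integer $d$ with $d^{1/b}\geq128(1+\log d)^2$. Let $r$ be the least integer with $d^r\geq N^6$, and let $k=br$. For fixed $d\geq3$ and all large $M$, an $(n_0,d,2\sqrt d)$-expander with $M\leq n_0\leq2M$ can be built in polynomial time~\cite{MOP}. Let $R$ be one for $M=d^{k+r}$. Since $4^{2k}\leq d^r$, Lemma~\ref{lem:tools}(i) gives
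\[
|R^t(S)|\geq\tfrac12\min\{n_0,|S|d^{t-r}\}\qquad(t\leq2k).
\]

Take the forest of words over $[d]$ of lengths $5r,\dots,k$, rooted at the words of length $5r$. Heights are defined as before. Let $W=[d]^k$, and let $W_x\subseteq W$ consist of the words below $x$. Fix an injection $\iota:W\to V(R)$. We choose a permutation $\pi$ of $V(R)$ such that
\begin{itemize}
\item $\pi\iota(W)$ meets $R^{3r}(\{v\})$ for every $v\in V(R)$;
\item $\pi\iota(W_y)$ meets $R^{k+3r-j-j'}(\iota(W_x))$ whenever $x,y$ have heights $j,j'\geq r$ with $j+j'\leq k$.
\end{itemize}
There are $d^{O(k)}$ requirements, and in each the product of the two sizes is at least $n_0d^r/4$. So Lemma~\ref{lem:tools}(iii) satisfies them all. Join each $w\in W$ to $\iota(w)$ and $\pi\iota(w)$, and attach to $w$ a pendant path of length $4r$. Call the result $X_0$, and obtain $X$ by replacing each edge with a path of length $N$.

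In $X_0$, the ends of the pendant paths have depth $k-r$, and the vertices of $R$ have depth at most $k-2r+1$. Hence $X$, with $s=2$, is a scaffold whose leaves are these $d^k$ ends. Its age is $a=2(k-r)N+2$.

Every vertex of $X$ is within $(5r+1)N$ of a word of height at least $r$. Consider two such words. If their heights sum to at most $k$, they are joined by a walk of length $(k+3r+2)N$ through $R$. Otherwise their depths sum to at most $kN$. The width is therefore at most $D=(k+14r)N$, and $a\geq cD$.

We show that $X$ is $(kNn_0/2,1/2)$-expensive. Suppose that a smaller labeling connects half of the leaves. On each subdivided edge, select a piece with the fewest labels. For each label $\tau$ of that piece, and for its position $i\in[N]$ counted from either end, give the edge of $X_0$ the label $\lceil(\tau-i+1)/N\rceil$. Discard labels outside $[a_0]$, where $a_0=2(k-r)$. This uses at most $kn_0$ labels.

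A traversal with first label $f$ and last label $f'$ satisfies $f\leq\tau-i+1\leq f'-N+1$. Successive traversals thus give strictly increasing labels in $[a_0]$, and the same leaves are connected in $X_0$. If $m_t$ edges of $X_0$ have label $t$, Lemma~\ref{lem:tools}(ii) gives
\[
1+\|\mathbf A_t\|\leq4(1+\log d)\sqrt d\,\big(1+\sqrt{m_t/n_0}\big).
\]
The average of $m_t/n_0$ is at most $1$. By concavity, the product of these bounds over $t\in[a_0]$ is at most $(8(1+\log d))^{2k}d^{k-r}\leq2^{-k}d^k$. This contradicts Lemma~\ref{lem:tools}(iv).

Finally, $|V(X)|=\Theta(Nn_0)$ and $aN^4|V(F)|=O(k^2N^6d^k)=O(Nn_0)$. So Lemma~\ref{lem:red} applies with $Z=\Theta(Nn_0)=N^{O(1)}$. For $\rho=\log^{-2}N$, the gap is $\Omega(\log N)=\Omega(\log n)$, and $D\geq N=n^{\Omega(1)}$.
\end{proof}

\subsection{Ages close to the diameter}\label{sec:eps}
For Theorem~\ref{thm:eps} we build gadgets $\Gamma_0,\dots,\Gamma_h$ recursively. A route in $\Gamma_{i+1}$ crosses $\ell$ copies of $\Gamma_i$, and convexity determines which ones, as in~\cite{ABP}. Routes through the same copy travel at slightly different speeds. We will show that they cannot be synchronized, so each level multiplies the number of labels needed per vertex.

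Put $h=\lceil\log\log N\rceil$, $M=h^{40}$, $m=8M^2$ and $\ell=6hm$. For $i\in[h]_0$ define
\begin{align*}
e_i&=12N(2h-i)\ell^i, & \tau_i&=24Nh\ell^{i+1}, & \theta_i&=2M^2\tau_i,\\
c_i&=2h\ell M^2\tau_i, & L_i&=(2i+1)c_i, & v_i&=iM^2\tau_i .
\end{align*}
For $i<h$ we have $L_{i+1}=\ell(L_i+2c_i)$, $v_{i+1}=\ell(v_i+M^2\tau_i)$, and
\begin{equation}\label{eq:par}
e_{i+1}<\tau_i,\qquad v_{i+1}+\tau_i<c_i,\qquad e_{i+1}\leq(\ell-3m)e_i,\qquad m\tau_i=4\theta_i .
\end{equation}

The gadget $\Gamma_i$ has two disjoint sets of \emph{ports} $A_i,B_i$, each numbered by $[K_i]$, and a set $P_i\subseteq A_i\times B_i$ of \emph{critical pairs}. Let $K_0=N^7$ and $P_0=A_0\times B_0$. In $\Gamma_0$, each critical pair is joined by its own path of length $L_0$.

To construct $\Gamma_{i+1}$, let $\Omega_i=[2\ell K_i^2]^4\times[2\ell M]$. For each $y\in\Omega_i$, take a \emph{junction} vertex $(j,y)$ for each $j\in[\ell]_0$, and a copy $\Gamma_i(j,y)$ for each $j\in[\ell]$. Whenever the indices lie in $\Omega_i$, add the following paths, called \emph{connectors}.
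\begin{itemize}
\item For $p\in A_i$ and $w\in[M]$, a path of length $c_i+\tau_iw^2$ joins junction $(j-1,y)$ to port $p$ of $\Gamma_i(j,y+(p,p^2,0,0,w))$.
\item For $q\in B_i$, a path of length $c_i$ joins port $q$ of $\Gamma_i(j,y)$ to junction $(j,y+(0,0,q,q^2,0))$.
\end{itemize}
The junctions of layers $0$ and $\ell$ form $A_{i+1}$ and $B_{i+1}$, so $K_{i+1}=|\Omega_i|$. The critical pairs are
\[
\big((0,y),\ (\ell,y+\ell(p,p^2,q,q^2,w))\big),\qquad y\in[\ell K_i^2]^4\times[\ell M],\quad(p,q)\in P_i,\quad w\in[M].
\]
Thus $|P_{i+1}|=K_{i+1}|P_i|M/32$, and each port lies in at most $32|P_{i+1}|/K_{i+1}$ critical pairs. Set $W_0=K_0^2c_0$ and $W_{i+1}=2\ell K_{i+1}W_i$. By induction, $W_i\geq K_0K_ic_i$ and $|V(\Gamma_i)|\leq W_i$, since the junctions and connectors of $\Gamma_{i+1}$ contribute at most $4\ell K_{i+1}K_iMc_i$ vertices.

\begin{lemma}\label{lem:rigid}
In $\Gamma_i$, every path from $A_i$ to $B_i$ has length at least $L_i$, and every critical pair is at distance at most $L_i+v_i$.

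Moreover, a critical pair of $\Gamma_{i+1}$ with parameters $p,q,w$ is at distance exactly $\ell(d_{\Gamma_i}(p,q)+2c_i+\tau_iw^2)$. A path between its ports that exceeds this distance by at most $e_{i+1}$ crosses each layer once, and uses $p,q,w$ in every layer.
\end{lemma}
\begin{proof}
The first assertion is clear for $i=0$; assume it for $i$. A path from $A_{i+1}$ to $B_{i+1}$ crosses a copy of $\Gamma_i$ in each layer and uses at least $2\ell$ connectors. Its length is thus at least $L_{i+1}$. For a critical pair, using $p,q,w$ throughout gives the stated length, which is at most $L_{i+1}+v_{i+1}$.

By~\eqref{eq:par}, a path that is at most $e_{i+1}$ longer has no additional connector. So it makes one choice $p_j,q_j,w_j$ per layer. Its ends give $\sum p_j=\ell p$ and $\sum p_j^2=\ell p^2$, whence all $p_j=p$. Likewise all $q_j=q$. Finally $\sum w_j=\ell w$. Unless all $w_j=w$, we have $\sum w_j^2\geq\ell w^2+1$, which adds at least $\tau_i>e_{i+1}$ to the length.
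\end{proof}

Fix a labeling of $\Gamma_i$. A temporal path with first label $t$ and last label $t'$ has \emph{start} $t$ and \emph{duration} $t'-t+1$. A \emph{trip} is a temporal path from $p$ to $q$, for some $(p,q)\in P_i$, with duration at most $d_{\Gamma_i}(p,q)+e_i$. A family of trips is \emph{separated} if any two with the same ends have starts at least $\theta_i$ apart.

\begin{lemma}\label{lem:sync}
A separated family $Q$ of trips in $\Gamma_i$ uses at least $\mu_i|Q|$ distinct pairs of an edge and a label, where $\mu_i=M^{i/4}W_i/|P_i|$.
\end{lemma}
\begin{proof}
In $\Gamma_0$, each trip follows the direct path of length $L_0=\mu_0$. Two trips on the same path share no label on any edge, because $\theta_0>e_0$.

Now consider $\Gamma_{i+1}$. By Lemma~\ref{lem:rigid}, a trip has one subpath in each layer of copies. Let $t_j$ be the start of the subpath in layer $j$, and let $t_0$ be the start of the whole trip. For $1\leq j<j'\leq\ell$,
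\begin{equation}\label{eq:time}
0\leq t_{j'}-t_j-(j'-j)\big(d_{\Gamma_i}(p,q)+2c_i+\tau_iw^2\big)\leq e_{i+1}.
\end{equation}
Call layer $j$ \emph{good} for the trip if its subpath is a trip of $\Gamma_i$. By~\eqref{eq:par}, at least $3m$ layers are good. Hence there are at least $m^2$ pairs of good layers with $j'-j\geq m$.

At a good layer $j$, the \emph{state} of the trip consists of the copy it crosses, the pair $(p,q)$, and $\lfloor t_j/\theta_i\rfloor$. Let $S_j$ be the set of states that occur in layer $j$. Keep the more frequent parity of the last entry, and one subpath for each remaining state. This gives a separated family in every copy. By induction, $Q$ uses at least $\frac12\mu_i\sum_j|S_j|$ pairs of an edge and a label.

Fix $j'-j\geq m$, and let $Q_{jj'}$ contain the trips for which both layers are good. Regard these trips as the edges of a bipartite multigraph on $S_j\cup S_{j'}$. Two trips with a common state have starts that differ by less than
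\begin{equation}\label{eq:close}
\theta_i+e_{i+1}+\ell M^2\tau_i<\theta_{i+1}.
\end{equation}
They must have different values of $w$, since otherwise they would have the same ends. The last coordinates of the copies in layers $j$ and $j'$ differ by $(j'-j)w$, so the two states of a trip determine $w$. In particular, there are no parallel edges.

There is no $4$-cycle either. Around such a cycle, the values of $w$ would have the form $w$, $w+\alpha$, $w+\alpha+\beta$, $w+\beta$, with nonzero integers $\alpha,\beta$. The alternating sum of their squares is $2\alpha\beta$. By~\eqref{eq:time}, the alternating sum of the four values $t_{j'}-t_j$ has absolute value at least $2m\tau_i-2e_{i+1}\geq4\theta_i$. But at each of the four states the two times differ by less than $\theta_i$, a contradiction.

Partition $Q_{jj'}$ into groups according to four pieces of data: the pair $(p,q)$, the first four coordinates of the copy in layer $j$, its last coordinate modulo $j'-j$, and $\lfloor t_0/\theta_{i+1}\rfloor$. A group has at most one trip per critical pair, so its size is at most $(2\ell M/m)M=12hM^2$. A state on either side determines the first three pieces of data. By~\eqref{eq:close}, it therefore meets at most two groups. A graph with $x$ edges and no $4$-cycle has at least $x^{2/3}$ non-isolated vertices~\cite{KST}. Consequently
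\[
|S_j|+|S_{j'}|\geq\frac{|Q_{jj'}|}{2(12hM^2)^{1/3}}\geq\frac{|Q_{jj'}|}{5hM^{2/3}}.
\]
Summing over the pairs of layers gives $\ell\sum_j|S_j|\geq m^2|Q|/(5hM^{2/3})$. So $Q$ uses at least $\mu_i\ell|Q|/(360h^3M^{2/3})$ pairs. This is at least $\mu_{i+1}|Q|=64\mu_i\ell M^{-3/4}|Q|$, since $M^{1/12}=h^{10/3}$ and $h$ is large.
\end{proof}

It remains to bring all ports close together without giving the critical pairs a new route.

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Write $K=K_h$ and $e=e_h$. Cover $[L_h,L_h+v_h]$ by intervals $(L-e/2,L]$ with $L-L_h$ a nonnegative multiple of $e/2$. One of them contains the distances of a set $P^*\subseteq P_h$ with $|P^*|=\Omega(e/L)|P_h|$. Here $L$ is divisible by $6$ and $L_h\leq L\leq1.1L_h$.

Take $K$ copies of $\Gamma_h$. Add a \emph{hub} $[p]$ for each $p\in A_h\cup B_h$, and hubs $[x,A]$ and $[x,B]$ for each copy $x$. Then add paths of length $L/3$, called \emph{bypasses}, between the following pairs:
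\begin{itemize}
\item port $p$ of copy $x$ and each of $[p]$ and $[x,S]$, where $S\in\{A,B\}$ is the side of $p$;
\item $[x,S]$ and $[x',S']$, for all sides $S,S'$ and all $x\neq x'$;
\item $[p]$ and $[q]$, for $(p,q)\in(A_h\times B_h)\setminus P^*$.
\end{itemize}
Any two ports are now within distance $L$.

Let $(p,q)\in P^*$. We claim that a path of length at most $L+e/2$ between ports $p$ and $q$ of copy $x$ stays in that copy. Otherwise it uses two or three bypasses, and too little length remains to cross any copy from side $A$ to side $B$. It must then change sides between two hubs. So it uses three consecutive bypasses, from a port $p'\in A_h$ of copy $x$ to a port $q'\in B_h$ of the same copy. The hubs can only be $[p']$ and $[q']$, and hence $(p',q')\neq(p,q)$. Distinct ports of $\Gamma_h$ are at distance at least $c_{h-1}>e$, so the path is too long.

Delete all vertices at distance at least $L$ from the set of ports. This preserves the shortest paths between ports. Attach two pendant paths to each port: one of length $L$ ending in a leaf, and one of length $(L+e/2-2)/2$ ending in a root. With $s=2$, we obtain a scaffold of age $a=3L+e/2$. Every vertex is within $L$ of a port, so the width is at most $D=3L$. Thus $\epsilon=a/D-1=e/(6L)=\Theta(h^{-244})$.

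Let $\eta=|P^*|/(128|P_h|)=\Omega(\epsilon)$. Suppose that all but an $\eta$ fraction of the $2K^2$ leaves reach one another within age $a$. The excluded leaves affect at most $2\eta K^2\cdot32|P_h|/K=K|P^*|/2$ of the $K|P^*|$ copies of pairs in $P^*$. For each remaining pair, the temporal path between its leaves spends at least $2L$ steps on pendant paths. By the claim, its middle part is a trip in one copy of $\Gamma_h$. One trip per pair forms a separated family in each copy. Lemma~\ref{lem:sync} now shows that the scaffold is $(Y,\eta)$-expensive with $Y=\Omega(\epsilon M^{h/4}KW_h)$.

We have $a=N^{1+o(1)}$, and the bypasses and pendant paths have $O(K^2hc_h)$ vertices. Since $KW_h\geq N^7K^2c_h$, Lemma~\ref{lem:red} applies with $Z=O(KW_h)$. As $K_{i+1}\leq K_i^9$, we get $N\leq n\leq2^{\mathrm{polylog}(N)}$. Hence $h=\Theta(\log\log n)$ and $D\geq N\geq2^{(\log n)^{\Omega(1)}}$. For $\rho=2^{-\sqrt{\log N}}$, the gap is $\Omega(\epsilon h^{10h})=(\log n)^{\Omega(\log(1/\epsilon))}$. Theorem~\ref{thm:lc}(ii) completes the proof.
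\end{proof}

\section{Approximation Algorithms for MAL}
Our upper bound is a bound on the number of labels, valid in every graph.

\begin{theorem}\label{thm:alg}
Let $\epsilon\in(0,1]$, let $h\geq1$ be an integer, and put $\Lambda=\lceil400/\epsilon\rceil^{4h}$. If $a\geq(1+\epsilon)D_G+2\Lambda$, then we can compute in polynomial time a feasible labeling of size $O(h\Lambda^2n^{1+2^{-h}}\log n)$.
\end{theorem}

\begin{corollary}\label{cor:alg}
There is an absolute constant $C$ such that the following holds for all $\epsilon\in(0,1]$, with $\gamma=C\log(2/\epsilon)$. For $a\geq(1+\epsilon)D_G$, MAL can be approximated in polynomial time within $O(n^{2/D_G^{1/\gamma}}\log^\gamma n)$. If also $D_G\geq\log^\gamma n$, the ratio is $O(\log^\gamma n)$.
\end{corollary}
\begin{proof}
Assume $n\geq4$. If $D_G<2^\gamma$, the solution with at most $n(n-1)$ labels suffices. Otherwise apply Theorem~\ref{thm:alg} with $\epsilon/2$ and $h=\min\{\lfloor(\log D_G)/\gamma\rfloor,\lceil\log\log n\rceil\}$. For large $C$ we have $4\Lambda/\epsilon\leq2^{\gamma h}\leq D_G$, so its hypothesis holds. Moreover, $h\Lambda^2\log n\leq\log^\gamma n$ and $n^{2^{-h}}\leq\max\{2,n^{2/D_G^{1/\gamma}}\}$. Divide by $\OPT\geq2n-4$.
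\end{proof}

We first describe the idea. Choose $O(n/r)$ stations at spacing $r\approx D_G/\Lambda$, join a sparse set of pairs of stations by shortest paths, and run a vehicle on each path every $r$ steps. A path costs $O(D_G\Lambda)$ labels, and the factor $D_G$ cancels against the small number of stations. A parcel waits less than $r$ at each change. So we need routes that are nearly shortest and also make few changes.

Let $b=\lceil400/\epsilon\rceil$, so that $\Lambda=b^{4h}$, and let $r=\lceil D_G/\Lambda\rceil$. Let $S_0$ be a maximal set of vertices at pairwise distance greater than $r$. Every vertex is within $r$ of $S_0$. The balls of radius $\lfloor r/2\rfloor$ around $S_0$ are disjoint, so $|S_0|\leq2n/r$.

We construct sets $S_0\supseteq S_1\supseteq\cdots$ and a set of pairs called \emph{links}, following~\cite{TZ}. Put $\nu=n^{2^{-h}}$ and, for nonempty $S_i$, put $s_i=\lceil\nu(1+\ln n)|S_0|/|S_i|\rceil$. If $|S_i|\leq s_i$, link all pairs in $S_i$ and let all later sets be empty. Otherwise link each $v\in S_i$ to its $s_i$ nearest vertices in $S_i$, and let $S_{i+1}$ be a greedy hitting set of these neighborhoods. Then
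\[
|S_{i+1}|\leq\frac{(1+\ln n)|S_i|}{s_i}\leq\frac{|S_i|^2}{\nu|S_0|}.
\]
Hence $|S_i|\leq\nu^{1-2^i}|S_0|$ and $S_{h+1}=\emptyset$. We also link each vertex of $S_0$ to a nearest vertex of each nonempty $S_i$. In total there are $O(h\nu|S_0|\log n)$ links. With the convention $d_G(v,\emptyset)=\infty$, the construction ensures that
\begin{equation}\label{eq:link}
v,w\in S_i\text{ are linked or equal whenever }d_G(v,w)<d_G(v,S_{i+1}).
\end{equation}
The \emph{cost} of a link $\{v,w\}$ is $d_G(v,w)/r+1$.

\begin{lemma}\label{lem:route}
Let $p_0,\dots,p_\Lambda\in S_0$ satisfy $d_G(p_t,p_{t'})\leq(|t-t'|+2)r$ for all $t,t'$. Then some sequence of links from $p_0$ to $p_\Lambda$ has total cost at most $(1+333/b)\Lambda$.
\end{lemma}
\begin{proof}
Let $\cost(t,t')$ be the least cost from $p_t$ to $p_{t'}$, and let $\delta_i(t)=d_G(p_t,S_i)/r$. Suppose that $t<t'$, that $\delta_i(t),\delta_i(t')\leq\mu$, and that $\delta_{i+1}(t)>t'-t+2+3\mu$. By~\eqref{eq:link}, the vertices of $S_i$ nearest to $p_t$ and $p_{t'}$ are linked or equal. Going through them gives a \emph{jump} of at most three links, with
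\begin{equation}\label{eq:jump}
\cost(t,t')\leq t'-t+4\mu+5 .
\end{equation}

First consider one step. Let $i\leq h$ be least with $\delta_{i+1}(t)>3\delta_i(t)+12$. Since $\delta_0(t)=0$, we have $\delta_i(t)+6\leq6\cdot3^i$. Applying~\eqref{eq:jump} with $\mu=\delta_i(t)+3$ gives
\begin{equation}\label{eq:unit}
\cost(t,t+1)\leq24\cdot3^h .
\end{equation}

Now split $[0,\Lambda]$ recursively into \emph{blocks}. Each block has $b^2$ children of equal length, and after $2h$ rounds the blocks have length one. A block of length $m$ is \emph{$i$-clear} if $\delta_{i+1}(t)>7m$ at all its integer points. Every block is $h$-clear, and the children of an $i$-clear block are $i$-clear.

We process pairs $(I,i)$ in which $I$ is $i$-clear, starting with $([0,\Lambda],h)$. If $I$ has length one, we use~\eqref{eq:unit}. Otherwise let $m$ be its length and put $m'=m/b^2$. Call a child \emph{near} if $i=0$ or if the child is not $(i-1)$-clear. Throughout a near child, $\delta_i\leq7m'+m'+2\leq10m'$. Let $J$ be the run of children from the first near child to the last, which is empty if there is none.
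\begin{itemize}
\item Each child outside $J$ is processed with index $i-1$.
\item If $J$ has fewer than $b$ children, each is processed with index $i$.
\item Otherwise we jump over $J$, with $\mu=10m'$. This is allowed since $7m\geq m+2+30m'$. By~\eqref{eq:jump}, the cost is at most $|J|+45m'\leq(1+45/b)|J|$, where $|J|$ is the length of the run.
\end{itemize}

The runs we jump over and the processed unit blocks partition $[0,\Lambda]$. The runs cost at most $(1+45/b)\Lambda$ together. On the way down to a processed unit block, the index decreases in at most $h$ of the $2h$ rounds. In every other round there are fewer than $b$ choices of child. There are at most $4^h$ patterns of decreases, and so at most $4^hb^{2h}b^h=(4/b)^h\Lambda$ processed unit blocks. By~\eqref{eq:unit}, they cost at most $24(12/b)^h\Lambda\leq288\Lambda/b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
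We may assume $a<2D_G$, as otherwise $2n-2$ labels suffice. In particular $\Lambda<n$ and $a\leq2\Lambda r$.

Take a shortest path forest rooted at $S_0$. The edge from a vertex at distance $j$ from $S_0$ to its parent receives the labels $r-j+1$ and $a-r+j$. Next, fix a shortest path for each link. For each of its two directions and each $k\in[2\Lambda]$, give its $j$-th edge the label $kr+j$, provided that this is at most $a$. The construction takes polynomial time, and the number of labels is at most
\[
2n+O(h\nu|S_0|\log n)\cdot4\Lambda D_G=O(h\Lambda^2n\nu\log n).
\]

Let $x,y$ be any two vertices, and fix a shortest path from $x$ to $y$. For $t\in[\Lambda]_0$, let $p_t$ be the root of the vertex at position $\min\{tr,d_G(x,y)\}$ on this path. These roots satisfy the hypothesis of Lemma~\ref{lem:route}. The vertex $x$ reaches $p_0$ by time $r$. From there we follow the links given by the lemma. Including the wait for a departure, each link takes at most $r$ times its cost. Since
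\[
2r+(1+333/b)\Lambda r\leq(1+\epsilon)\Lambda r\leq(1+\epsilon)(D_G+\Lambda)\leq a,
\]
we reach $p_\Lambda$ by time $a-r$. The second labels of the forest then lead to $y$.
\end{proof}

\section{Extensions and Variants}
The \emph{Diameter Constrained Spanning Subgraph} (DCSS) problem asks for a spanning subgraph of diameter at most $a$ with the fewest edges. An $\alpha$-approximation for DCSS gives an $a\alpha$-approximation for MAL on the same instance~\cite{CDO}. An $\alpha$-approximation for directed MAL gives a $2\alpha$-approximation for MAL, by replacing each edge with two opposite arcs~\cite{CDO}. Both transformations preserve the diameter, and our gaps absorb the losses.

\begin{corollary}
Theorem~\ref{thm:fixed} also holds for DCSS. Theorems~\ref{thm:fixed}, \ref{thm:log} and~\ref{thm:eps} also hold for directed MAL.
\end{corollary}

\section{Conclusion and Open Questions}
Any constant relative slack in the age makes MAL approximable within a polylogarithmic factor, provided that the diameter is at least a suitable power of $\log n$. Below twice the diameter, neither the logarithmic factor nor the condition on the diameter can be removed.

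Three questions remain. First, for fixed $\epsilon$ and large diameter, our bounds place the optimal exponent of $\log n$ between $1$ and $O(\log(2/\epsilon))$. Theorem~\ref{thm:eps} matches the upper bound only when $\epsilon$ tends slowly to zero. Second, for small fixed diameters, such as $D_G=2$ with $a=3$, the best ratio is unknown. Third, for $a\in\{2D_G,2D_G+1\}$ the optimum is known up to two labels, but we have not determined whether it can be computed exactly in polynomial time.

\end{document}
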